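\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\Uin}{U_{\rm in}}
\newcommand{\Uex}{U_{\rm ex}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\opdiv}{div}
\DeclareMathOperator{\opcurl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of global existence and blowup for the multi-dimensional
compressible Euler equations with time-dependent damping}
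\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider compactly supported perturbations of a state of rest for the
compressible Euler equations in $\R^d$ $(d=2,3)$ with friction coefficient
$\mu(1+t)^{-\la}$, where $\mu>0$ and $\la\ge0$. By a result of Hou and Yin,
small smooth solutions are global if $\la<1$, or if $\la=1$, $\mu>3-d$ and the
flow is irrotational, whereas blowup occurs for all other values of $(\la,\mu)$.
We give short, self-contained proofs of the three statements. For $\la<1$ we use
one explicit Lyapunov functional. For $\la=1$ we apply each symmetry of the
first-order system only once and interpolate with the ordinary Sobolev energy.
Blowup follows from an exponential moment and Jensen's inequality. The proofs
also give more: irrotationality is not needed when $\mu>1$, hence not at all in
two dimensions, and one hypothesis of the blowup theorem can be dropped.
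\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{euler}
\left\{\enspace
\begin{aligned}
&\p_t\rho+\opdiv(\rho u)=0,\\
&\p_t(\rho u)+\opdiv(\rho u\otimes u)+\nabla p=-\al(t)\rho u,\\
&\rho(0,x)=\bar\rho+\ve\rho_0(x)>0,\quad u(0,x)=\ve u_0(x)
\end{aligned}
\right.
\end{equation}
for the density $\rho$ and the velocity $u$ of a gas in $\R^d$, $d=2,3$. The
pressure is $p=A\rho^\g$ and the friction coefficient is
$\al(t)=\mu(1+t)^{-\la}$, with constants $A,\bar\rho,\mu,\ve>0$, $\g>1$ and
$\la\ge0$. The functions $\rho_0,u_0$ are smooth and vanish for $|x|\ge M$. We put
\[
\Xi(t)=\exp\int_0^t\al(\tau)\,d\tau .
\]

Without friction, small perturbations can form singularities, as Sideris
\cite{Si85} showed for $d=3$ and Rammaha \cite{Ra} for $d=2$. With constant
friction they stay smooth \cite{WY,STW}. Hou and Yin \cite{HY}, building on
their work with Witt \cite{HWY}, located the transition. They distinguish four
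cases:

\smallskip
{\bf Case 1}: $0\le\la<1$;

{\bf Case 2}: $\la=1$ and $\mu>3-d$;

{\bf Case 3}: $\la=1$, $\mu\le1$ and $d=2$;

{\bf Case 4}: $\la>1$.
\smallskip

In Case 1, global existence is proved in \cite{HY} by coupling a quasilinear
damped wave equation with estimates of the vorticity. Later proofs, which yield
finer information, use space-time weights \cite{Pan}, Green functions \cite{JM}
or hybrid Besov spaces \cite{CPSZ,CSZ}; further references are given in
\cite{CSZ}. In Case 2, global existence of irrotational flows rests on
quasilinear energy estimates for products of vector fields, of length up to four
in \cite{HY} $(d=2)$ and up to $N\ge8$ in \cite{HWY} $(d=3)$. The lower lifespan
bounds of \cite{CLS} in Case 3 use a similar hierarchy, and the general theory of
\cite{CSZ} reaches $\la=1$ only for large $\mu$. In Cases 3 and 4, blowup is
obtained in \cite{HY} from a hypergeometric Riemann function and an iteration.
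Lai and Schiavone \cite{LS} proved blowup, with lifespan bounds, under a
different sign condition by means of Orlicz spaces.

Our purpose is to prove all three theorems of \cite{HY} without these tools. Each
theorem below contains the theorem with the same number in \cite{HY}. We begin
with global existence.

\begin{theorem}[\bf Global existence in Case 1]\label{thm1}
Let $0\le\la<1$. For all sufficiently small $\ve$, problem \eqref{euler} has a
global $C^\infty$ solution with $\inf\rho>0$, and $\rho$, $u$ and each of their
derivatives are bounded on $[0,\infty)\times\R^d$. Moreover, for every
$\vartheta<1$, the vorticity $\opcurl u$ and each of its derivatives are
$O(\Xi(t)^{-\vartheta})$, uniformly in $x$.
\end{theorem}

\begin{theorem}[\bf Global existence in Case 2]\label{thm2}
Let $\la=1$ and $\mu>3-d$, and assume that $\opcurl u_0\equiv0$ or that $\mu>1$.
For all sufficiently small $\ve$, problem \eqref{euler} has a global $C^\infty$
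solution with $\inf\rho>0$, and $\rho$, $u$ and each of their derivatives are
bounded on $[0,\infty)\times\R^d$.
\end{theorem}

The blowup theorem is phrased in terms of Rammaha's functions
\[
q_0(l)=\int_{x_1>l}(x_1-l)^2(\rho(0,x)-\bar\rho)\,dx,\qquad
q_1(l)=2\int_{x_1>l}(x_1-l)(\rho u_1)(0,x)\,dx .
\]

\begin{theorem}[\bf Blowup in Cases 3 and 4]\label{thm3}
In Case 3 or Case 4, suppose that for some $\tilde M<M$,
\begin{equation}\label{sign}
q_0(l)>0\quad\text{and}\quad q_1(l)\ge0\qquad\text{for all }l\in(\tilde M,M).
\end{equation}
Then \eqref{euler} has no global $C^1$ solution with $\rho>0$. In particular, the
smooth solution has a finite lifespan.
\end{theorem}

\begin{remark}
In \cite{HY}, Theorem~\ref{thm1} is stated with $\vartheta=1/3$. Theorem~\ref{thm3}
is stated there for small $\ve$ and with a further hypothesis
$q_1\ge\Lambda q_0$ near $l=M$.
\end{remark}

\begin{remark}
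Whether $\opcurl u_0\equiv0$ is needed in Case 2 is left open in
\cite[Remark~1.3]{HY}. Theorem~\ref{thm2} shows that it is not needed for $d=2$,
nor for $d=3$ and $\mu>1$. We make no claim about rotational flows with $d=3$,
$\la=1$ and $\mu\le1$.
\end{remark}

We now describe the proofs and the origin of their ingredients. After rescaling
$x$ and $u$, we may assume $p'(\bar\rho)=1$. As in \cite{STW}, set
\[
\kappa=\frac{\g-1}2,\qquad \si=\frac{\sqrt{p'(\rho)}-1}{\kappa},\qquad U=(\si,u).
\]
Then \eqref{euler} becomes the symmetric hyperbolic system
\begin{equation}\label{sym}
\cL U=Q(U,U),
\end{equation}
where, for $V=(\varsigma,v)$,
\[
\cA V=(\opdiv v,\nabla\varsigma),\qquad
\cL V=\p_tV+\cA V+\al(t)(0,v),\qquad
Q(U,V)=-u\cdot\nabla V-\kappa\si\cA V .
\]
The data $U(0)$ are $O(\ve)$ in every Sobolev space.

For Theorem~\ref{thm1} we measure gradients on the length scale $h=1/\al$ and
show that
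\begin{equation}\label{Es}
E_s=\|U\|_s^2+h^2\|\nabla U\|_s^2+h\langle u,\nabla\si\rangle_s
\end{equation}
decreases for large $t$. The last term is the classical compensating term of
Shizuta and Kawashima \cite{SK}, and the weight $h$ already appears in
\cite{HY,CSZ}. No frequency decomposition is required, and the vorticity plays no
part in the existence proof.

The main simplification concerns Theorem~\ref{thm2}. When $\la=1$, rotations and
dilations about $(t,x)=(-1,0)$ are exact symmetries of \eqref{sym}. Their
generators are
\[
SU=(1+t)\p_tU+x\cdot\nabla U,\qquad
\Omega_{ij}U=(x_i\p_j-x_j\p_i)U-(0,\,u_ie_j-u_je_i),
\]
where $e_1,\dots,e_d$ is the standard basis. We estimate only the functions in
\[
\cV=\{U,\ SU,\ \Omega_{ij}U\ (1\le i<j\le d)\},
\]
only in $L^2$, and only by Duhamel's formula for the linear operator $\cL$. This
loses a derivative. However, finite propagation speed gives the crude bound
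$\|V\|_{N-1}\ls(1+t)\|U\|_N$ for $V\in\cV$, so interpolation recovers the
derivative at the price of a factor $(1+t)^{O(1/N)}$. The strict inequality
$\mu>3-d$ leaves room for this factor. Thus the usual $H^N$ estimate is the only
quasilinear estimate of $U$, and both dimensions are treated together. Pairing a
high energy bound with low-order linear decay is a classical scheme \cite{KP},
and a single vector field is combined with a high Sobolev norm in, for example,
\cite{IP}. The use of $S$ inside the light cone and of rotations near it comes
from \cite{KS,Si97}.

For Theorem~\ref{thm3} we test the equations against $e^{kx_1}$. Exponential test
functions were used for wave equations in \cite{YZ} and for the Euler equations
in \cite{JZ,LS}. Here a large $k$ turns the local condition \eqref{sign} into the
required sign of the initial moment, and Jensen's inequality handles all $\g>1$
at once. We arrive at a differential inequality of the type studied by Li and
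Zhou \cite{LZ}, whose blowup we prove directly.

The following notation is used throughout.
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and the
norm of $L^2(\R^d)$, and $|\cdot|_\infty$ is the norm of $L^\infty(\R^d)$.
\item $\nabla^kf$ is the tensor of spatial derivatives of order $k$,
$\langle f,g\rangle_s=\sum_{k=0}^s\langle\nabla^kf,\nabla^kg\rangle$, and
$\|f\|_s^2=\langle f,f\rangle_s$.
\item $R=1+t$, $w=\opcurl u$, and $I(t)=\int_0^t|\nabla U(\tau)|_\infty\,d\tau$.
\item $C$ and $c$ are positive constants independent of $t$ and, except in \S5,
of $\ve$. We write $f\ls g$ for $f\le Cg$.
\end{itemize}

\section{Some Preliminaries}

Besides the Sobolev embeddings, we use the following standard consequences of the
Gagliardo--Nirenberg inequalities \cite{Ni}:
\begin{align}
\big\||\nabla^if|\,|\nabla^jf|\big\|&\ls|f|_\infty\|\nabla^{i+j}f\|,\label{moser}\\
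\|f\|_s&\ls\|f\|^{1-s/n}\|f\|_n^{s/n}&&(0\le s\le n),\label{int1}\\
\|f\|_{W^{1,\infty}}&\ls\|f\|_{L^q}^{1-3/N}\|f\|_N^{3/N}&&(2\le q<\infty,\ N\ge4).
\label{int2}
\end{align}
In \eqref{int2}, the exponent given by scaling for $|\nabla^jf|_\infty$, $j=0,1$,
is $\frac{j+d/q}{N-d/2+d/q}\le\frac3N$. It may be increased to $3/N$ because
$\|f\|_{L^q}\ls\|f\|_N$. By Plancherel's theorem, we also have
\begin{equation}\label{divcurl}
\|\nabla v\|^2=\|\opdiv v\|^2+\|\opcurl v\|^2 .
\end{equation}

The local theory of symmetric hyperbolic systems \cite[Chapter~2]{Ma} provides a
unique maximal solution $U$ of \eqref{sym}, which belongs to
$C^\infty([0,T_*);H^s)$ for every $s$. If $T_*<\infty$, then $\|U(t)\|_3$ is
unbounded on $[0,T_*)$.

Every $C^1$ solution of \eqref{sym} with our data satisfies
\begin{equation}\label{supp}
U(t,x)=0\qquad\text{for }|x|\ge t+M .
\end{equation}
To see this, integrate $\p_t|U|^2+2\opdiv(\si u)\le C|\nabla U||U|^2$ over
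backward cones of slope one, note that $2|\si u|\le|U|^2$, and apply Gronwall's
inequality.

\begin{lemma}\label{lem-basic}
Write $Q=Q(U,U)$. For integers $k,s\ge0$ and $0\le t<T_*$,
\begin{gather}
\frac12\frac d{dt}\|\nabla^kU\|^2+\al\|\nabla^ku\|^2
=\langle\nabla^kU,\nabla^kQ\rangle\le C_k|\nabla U|_\infty\|\nabla^kU\|^2,\label{en}\\
\|Q\|_s\le C_s|U|_\infty\|\nabla U\|_s,\label{Qs}\\
\|U(t)\|_s\le e^{C_sI(t)}\|U(0)\|_s,\qquad
\|w(t)\|\le e^{CI(t)}\,\Xi(t)^{-1}\|w(0)\|.\label{gron}
\end{gather}
\end{lemma}

\begin{proof}
The identity in \eqref{en} holds because $\cA$ is skew-adjoint. We have
$Q(U,V)=\sum_jB_j(U)\p_jV$ with symmetric matrices $B_j(U)$ that are linear in
$U$. An integration by parts therefore bounds
$\langle\nabla^kU,Q(U,\nabla^kU)\rangle$ as claimed. The other terms of
$\nabla^kQ$ are bounded by \eqref{moser} with $f=\nabla U$. Taking $f=U$ in
\eqref{moser} gives \eqref{Qs}. The vorticity satisfies
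\begin{equation}\label{vort}
\p_tw+u\cdot\nabla w+\al w=-w\opdiv u+w\cdot\nabla u,
\end{equation}
without the last term if $d=2$. Hence
$\frac12\frac d{dt}\|w\|^2+\al\|w\|^2\ls|\nabla U|_\infty\|w\|^2$. Gronwall's
inequality, applied to this and to \eqref{en}, gives \eqref{gron}.
\end{proof}

\begin{remark}\label{rem-red}
For the existence and boundedness statements of Theorems~\ref{thm1} and
\ref{thm2}, it suffices to show that $\|U\|_3\ls\ve$ on $[0,T_*)$, so that
$T_*=\infty$, and that each $\|U\|_s$ is bounded in time. Indeed,
$\rho=\bar\rho(1+\kappa\si)^{1/\kappa}$ then stays close to $\bar\rho$, spatial
derivatives are bounded by Sobolev embedding, and time derivatives are bounded
inductively by \eqref{sym}.
\end{remark}

\section{Proof of Theorem 1.1.}

Here $0\le\la<1$. Thus $h=(1+t)^\la/\mu\ge1/\mu$, and we can fix $t_0$ such that
$0\le h'\le1/4$ for $t\ge t_0$.

\subsection{Estimate of the functional $E_s$.}

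The functional \eqref{Es} lies between $\frac12$ and $\frac32$ times
$\|U\|_s^2+h^2\|\nabla U\|_s^2$. Set
\[
D_s=\|u\|_s^2+h^2\|\nabla U\|_s^2,\qquad \eta=|U|_\infty+h|\nabla U|_\infty .
\]

\begin{lemma}\label{lem-lyap}
For every integer $s\ge0$ and $t_0\le t<T_*$,
\begin{equation}\label{lyap}
E_s'+\Big(\frac14-C_s\eta\Big)\al D_s\le0 .
\end{equation}
\end{lemma}

\begin{proof}
An integration by parts gives
\[
\langle U,Q\rangle=\int u\cdot\big((\kappa-1)\si\nabla\si-u\cdot\nabla u\big)\,dx
\ls|U|_\infty\|u\|\,\|\nabla U\|.
\]
We use this for $k=0$ and the bound in \eqref{en} for $k\ge1$. Since $h\al=1$ and
$h\ge1/\mu$, we obtain
\begin{align}
h\frac d{dt}\|U\|_s^2&\le-2\|u\|_s^2+C_s\eta D_s,\label{a1}\\
h\frac d{dt}\big(h^2\|\nabla U\|_s^2\big)
&\le-2h^2\|\nabla u\|_s^2+(2h'+C_s\eta)h^2\|\nabla U\|_s^2.\label{a2}
\end{align}
Next, $\frac d{dt}\langle u,\nabla\si\rangle_s
=\langle\p_tu,\nabla\si\rangle_s-\langle\opdiv u,\p_t\si\rangle_s$. Inserting
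\eqref{sym} and using \eqref{divcurl} and \eqref{Qs}, we find
\begin{equation}\label{a3}
h\frac d{dt}\big(h\langle u,\nabla\si\rangle_s\big)
\le-h^2\|\nabla\si\|_s^2+h^2\|\nabla u\|_s^2
-(1-h')h\langle u,\nabla\si\rangle_s+C_s\eta D_s .
\end{equation}
As $0\le h'\le1/4$, the sum of \eqref{a1}--\eqref{a3} yields
\[
hE_s'\le-2\|u\|_s^2-\tfrac12h^2\|\nabla U\|_s^2+h\|u\|_s\|\nabla U\|_s+C_s\eta D_s .
\]
The third term on the right is at most $\|u\|_s^2+\frac14h^2\|\nabla U\|_s^2$,
and \eqref{lyap} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}.}

\begin{proof}
Let $\ve$ be small. By \eqref{gron}, the bound $|\nabla U|_\infty\ls\|U\|_3$ and
continuity, we have $T_*>t_0$ and $\|U\|_3\ls\ve$ on $[0,t_0]$. Since
$\eta\ls E_2^{1/2}$, Lemma~\ref{lem-lyap} and continuity give
$E_2'+\frac18\al D_2\le0$ on $[t_0,T_*)$. Therefore $\|U\|_3^2\ls E_2\ls\ve^2$,
$T_*=\infty$, and $\int_{t_0}^\infty\al D_2\,dt<\infty$.

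We claim that $\eta(t)\to0$ as $t\to\infty$. The function
$H=h^2\|\nabla U\|_2^2\ge0$ satisfies $H'\le C\al H$ by \eqref{a2}, and $\al H$ is
integrable. Hence $H$ has a limit, which must be $0$ because
$\int_0^\infty\al\,dt=\infty$. The claim follows from
$h|\nabla U|_\infty\ls H^{1/2}$ and
$|U|_\infty\ls\|U\|^{1-d/4}\|\nabla^2U\|^{d/4}$.

By \eqref{lyap}, every $E_s$ is now nonincreasing from some time on. So every
$\|U\|_s$ is bounded, with no further restriction on $\ve$, and
Remark~\ref{rem-red} applies.

Finally, $|\nabla U|_\infty=o(\al)$ gives $I(t)=o(\log\Xi(t))$. By \eqref{gron},
$\|w\|=O(\Xi^{-\vartheta})$ for every $\vartheta<1$. All the norms $\|w\|_n$ are
bounded, so \eqref{int1} with $n$ large gives the same statement for each
$\|w\|_s$. Sobolev embedding and \eqref{vort} extend it to the supremum of every
space-time derivative of $w$.
\end{proof}

\section{Proof of Theorem 1.2.}

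Here $\al=\mu/R$. The hypotheses allow us to fix $\nu\in(0,\frac12)$ such that
\[
\beta:=\frac{3-d}2+\nu\le\frac\mu2,\qquad\text{and}\qquad
1+\nu\le\mu\quad\text{if }\opcurl u_0\not\equiv0 .
\]
Note that $\nu\le\beta<1$ and $\frac{d-1}2+\beta=1+\nu$. We also fix an integer
$N>14/\nu$. The quantity to be controlled is
\[
\cE(t)=\|U\|_N+R^\beta\sum_{V\in\cV}\|V\|+R^{1+\nu}\|w\| .
\]

\subsection{Estimate for the linear system.}

The decay in the next lemma is familiar from Wirth's analysis \cite{Wi} of the
wave equation with damping $\mu/(1+t)$ by Bessel functions. We give a direct proof.

\begin{lemma}\label{lem-lin}
If $V=(\varsigma,v)$ is smooth and vanishes for $|x|\ge t+M$, then
\[
(1+t)^\beta\|V(t)\|\ls\|V(0)\|+\int_0^t(1+\tau)^\beta\|\cL V(\tau)\|\,d\tau .
\]
\end{lemma}

\begin{proof}
By Duhamel's formula, it suffices to prove
\begin{equation}\label{hom}
\|V(t)\|\ls\Big(\frac{1+\tau}{1+t}\Big)^\beta\|f\|\qquad(t\ge\tau\ge0)
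\end{equation}
when $\cL V=0$ and $V(\tau)=f$ is supported in $\{|x|\le\tau+M\}$. Take the
Fourier transform in $x$, fix $\xi\ne0$, and use $z=(1+t)|\xi|$ as the time
variable, starting from $z_0=(1+\tau)|\xi|$. The part of $\hat v$ orthogonal to
$\xi$ is proportional to $z^{-\mu}$. The remaining components $a=\hat\varsigma$
and $b=i\xi\cdot\hat v/|\xi|$ solve
\[
a_z=-b,\qquad b_z=a-\frac\mu z\,b .
\]
Put $n=|a|^2+|b|^2$ and $g=n-\frac\mu z\operatorname{Re}(a\bar b)$. Then
\[
n_z=-\frac{2\mu}z|b|^2\le0,\qquad
g_z=-\frac\mu z\,g+\frac\mu{z^2}\operatorname{Re}(a\bar b).
\]
For $z\ge\mu$ we have $|a\bar b|\le n/2\le g\le3n/2$, so $z^\mu e^{\mu/z}g$ is
nonincreasing there. Combining this with the monotonicity of $n$, we get
\[
|\hat V(t,\xi)|\ls\min\Big\{1,\frac{1+z_0}z\Big\}^{\mu/2}|\hat f(\xi)|
\le\Big(\frac{1+\tau}{1+t}\Big)^\beta\big(1+z_0^{-1}\big)^\beta|\hat f(\xi)| .
\]
By the Cauchy--Schwarz inequality, $|\hat f|^2\ls(1+\tau)^d\|f\|^2$. Since
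$2\beta<d$, it follows that
$\int_{z_0\le1}z_0^{-2\beta}|\hat f|^2\,d\xi\ls\|f\|^2$. Plancherel's theorem now
gives \eqref{hom}.
\end{proof}

\subsection{Estimates of $U$ and its derivatives.}

\begin{lemma}\label{lem-decay}
There is $\dl_0\in(0,1]$ such that, whenever $\cE(t)\le\dl\le\dl_0$,
\begin{align}
\|V(t)\|_1&\ls\dl R^{-\beta+3/N}\qquad(V\in\cV),\label{H1}\\
\|U(t)\|_{W^{1,\infty}}&\ls\dl R^{-1-\nu+11/N},\label{decay}
\end{align}
with constants independent of $\dl$.
\end{lemma}

\begin{proof}
By \eqref{sym} and \eqref{Qs}, $\|\p_tU\|_{N-1}\ls\dl$. In view of \eqref{supp},
this gives $\|V\|_{N-1}\ls\dl R$ for $V\in\cV$. Interpolating with
$\|V\|\le\dl R^{-\beta}$ by \eqref{int1} proves \eqref{H1}, because
$\frac{1+\beta}{N-1}\le\frac3N$.

Fix a smooth function $\chi\colon\R^d\to[0,1]$ with $\chi(y)=1$ for
$|y|\le\frac14$ and $\chi(y)=0$ for $|y|\ge\frac12$. We split $U$ into
$\Uin=\chi(x/R)U$ and $\Uex=U-\Uin$.

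\smallskip
\emph{The exterior part.} For $f\in C_0^\infty(\R^d)$ and $r>0$, integration along
rays gives
\[
r^{d-1}\int_{\mathbb S^{d-1}}|f(r\omega)|^2\,d\omega
\le2\int_{|x|>r}|f||\nabla f|\,dx\le\|f\|_1^2 .
\]
We apply this to $U$ and to $(x_i\p_j-x_j\p_i)U$, which differs from
$\Omega_{ij}U$ by a constant matrix times $U$. Since $d-1\le2$, the space
$H^1(\mathbb S^{d-1})$ embeds in $L^N(\mathbb S^{d-1})$. Hence, by \eqref{H1},
\[
\|U(t,r\,\cdot)\|_{L^N(\mathbb S^{d-1})}\ls\dl\,r^{-(d-1)/2}R^{-\beta+3/N}.
\]
Integrating the $N$th power against $r^{d-1}dr$ over $R/4\le r\le(1+M)R$ yields
\begin{equation}\label{ext}
\|\Uex\|_{L^N}\ls\dl R^{-1-\nu+6/N}.
\end{equation}

\emph{The interior part.} Eliminating $\p_tU$ between \eqref{sym} and the
definition of $S$, we have
\[
R\,\cA U=x\cdot\nabla U+R\,Q(U,U)-SU-\mu(0,u).
\]
Multiplication by $\chi(x/R)$, whose gradient is $O(1/R)$, gives
\[
R\,\cA\Uin=x\cdot\nabla\Uin+R\,Q(U,\Uin)+O(|U|+|SU|).
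\]
Moreover, $|\opcurl(\chi(x/R)u)|\le|w|+C|U|/R$, and $|x|\le R/2$ on the support of
$\Uin$. Therefore \eqref{divcurl} implies
\[
\|\nabla\Uin\|\le\Big(\frac12+C\dl\Big)\|\nabla\Uin\|
+\frac CR\big(\|U\|+\|SU\|\big)+\|w\| .
\]
For small $\dl_0$ we conclude that $\|\nabla\Uin\|\ls\dl R^{-1-\nu}$. Let $q=6$ if
$d=3$, and $q=N$ if $d=2$. The Sobolev inequality for functions supported in a
ball of radius $R$ gives
\begin{equation}\label{inn}
\|\Uin\|_{L^q}\ls R^{2/N}\|\nabla\Uin\|\ls\dl R^{-1-\nu+6/N}.
\end{equation}

Both $\Uex$ and $\Uin$ are $O(\dl)$ in $H^N$. We apply \eqref{int2} to each of
them, using \eqref{ext} and \eqref{inn}. This proves \eqref{decay}, since
$(-1-\nu+\frac6N)(1-\frac3N)\le-1-\nu+\frac{11}N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}.}

\begin{proof}
For $\theta\in\R$ and any antisymmetric matrix $J$, the functions
\[
U\big(e^\theta(1+t)-1,\,e^\theta x\big)\qquad\text{and}\qquad
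\big(\si(t,e^{\theta J}x),\,e^{-\theta J}u(t,e^{\theta J}x)\big)
\]
solve \eqref{sym} wherever they are defined. Differentiating at $\theta=0$, we see
that $\cL V=Q(V,U)+Q(U,V)$ for $V=SU$ and for $V=\Omega_{ij}U$. Together with
\eqref{sym} itself, this shows
\begin{equation}\label{source}
\|\cL V\|\ls\|U\|_{W^{1,\infty}}\|V\|_1\qquad(V\in\cV).
\end{equation}

Suppose that $\cE\le\dl\le\dl_0$ on $[0,T]$, where $T<T_*$. By
Lemma~\ref{lem-decay} and \eqref{source},
\[
|\nabla U|_\infty\ls\dl R^{-1-\nu+11/N},\qquad
R^\beta\|\cL V\|\ls\dl^2R^{-1-\nu+14/N}.
\]
Both right-hand sides are integrable on $[0,\infty)$ by the choice of $N$. The
first bound gives $I(T)\ls1$. By \eqref{gron}, $\|U\|_N\ls\ve$ and
$\|w\|\ls R^{-\mu}\|w(0)\|$. Since either $w(0)=0$ or $\mu\ge1+\nu$, we get
$R^{1+\nu}\|w\|\ls\ve$. The second bound and Lemma~\ref{lem-lin} give
$R^\beta\|V\|\ls\ve+\dl^2$ for $V\in\cV$. Thus
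\[
\cE(t)\le C_0(\ve+\dl^2)\qquad(0\le t\le T),
\]
where $C_0$ does not depend on $T$, $\dl$ or $\ve$. We may also assume
$\cE(0)\le C_0\ve$.

Take $\dl=4C_0\ve$. For small $\ve$, the bound $\cE\le\dl$ then improves to
$\cE\le\dl/2$, so by continuity it holds on $[0,T_*)$. Hence $T_*=\infty$ and
$I$ is bounded. By \eqref{gron} every $\|U\|_s$ is bounded, and
Remark~\ref{rem-red} applies.
\end{proof}

\section{Proof of Theorem 1.3.}

\begin{proof}
Suppose that $(\rho,u)$ is a global $C^1$ solution with $\rho>0$. The argument
has three parts. Constants may now depend on the data and, after Part I, on $k$.

\subsubsection*{Part I: The exponential moment.}

For $k\ge1$, set
\[
X(t)=\int e^{kx_1}(\rho-\bar\rho)\,dx,\qquad Y(t)=\int e^{kx_1}\rho u_1\,dx .
\]
The functions $q_0,q_1$ are $O(1+l^2)$ on $\R$ and vanish for $l\ge M$. Fix
$l_1\in(\tilde M,M)$. By Fubini's theorem and \eqref{sign},
\begin{align*}
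X(0)&=\frac{k^3}2\int_\R e^{kl}q_0(l)\,dl\ge k^3\big(ce^{kl_1}-Ce^{k\tilde M}\big),\\
Y(0)&=\frac{k^2}2\int_\R e^{kl}q_1(l)\,dl\ge-Ck^2e^{k\tilde M}.
\end{align*}
We can therefore fix $k\ge8+\la\mu$ so large that
\begin{equation}\label{init}
X(0)>0,\qquad Y(0)\ge-\tfrac12X(0).
\end{equation}

By \eqref{euler} and \eqref{supp},
\[
X'=kY,\qquad Y'+\al Y=k\int e^{kx_1}\big(\rho u_1^2+p(\rho)-p(\bar\rho)\big)\,dx .
\]
The function $\psi(y)=p(\bar\rho+y)-p(\bar\rho)-y$ is convex and nonnegative for
$y>-\bar\rho$. Let $m(t)=\int_{|x|\le t+M}e^{kx_1}\,dx$. Jensen's inequality for
the probability measure $m^{-1}e^{kx_1}dx$ on $\{|x|\le t+M\}$ gives
\begin{equation}\label{X}
X''+\al X'-k^2X\ge k^2m\,\psi(X/m).
\end{equation}

\subsubsection*{Part II: Removing the linear growth.}

Let $\phi=\Xi^{-1/2}e^{kt+1/R}$, so that $\phi'/\phi=k-\al/2-R^{-2}$. Since
$\la\ge1$,
\[
\frac{\phi''+\al\phi'-k^2\phi}\phi
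=-\frac{\al'}2-\frac{\al^2}4-\frac{2k}{R^2}+\frac2{R^3}+\frac1{R^4}
\le\frac{\la\mu/2+3-2k}{R^2}\le0 .
\]
Put $Z=X/\phi$ and $b=2k-2R^{-2}\in[\frac74k,2k]$. As long as $Z>0$, \eqref{X}
implies
\begin{equation}\label{Z}
Z''+bZ'\ge k^2Z\,\frac{\psi(y)}y\ge0,\qquad\text{where }y=\frac{\phi Z}m .
\end{equation}
By \eqref{init}, $Z(0)>0$ and $Z'(0)\ge-\frac32kZ(0)$. Hence
$Z'\ge-\frac32kZ(0)e^{-7kt/4}$, and so $Z\ge Z_*:=Z(0)/7$, as long as $Z>0$. It
follows that $Z\ge Z_*$ and \eqref{Z} hold for all $t\ge0$.

The section of the ball $\{|x|\le t+M\}$ at $x_1=t+M-s$ has radius at most
$\sqrt{2(t+M)s}$. Thus $m\ls e^{kt}R^{(d-1)/2}$, and
\[
\frac\phi m\ge c\,\Xi^{-1/2}R^{-(d-1)/2}\ge\frac cR .
\]
The last inequality holds because $d=2$ and $\Xi\le R$ in Case 3, while $d\le3$
and $\Xi$ is bounded in Case 4.

Let $\g_*=\min\{\g,2\}$. The function $\psi$ is positive for $y>0$, of order $y^2$
at $0$, and of order $y^\g$ at infinity. So
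$\psi(y)/y\ge c\min\{y,y^{\g_*-1}\}$ for $y>0$. Using $y\ge cZ/R$, $R\ge1$ and
$Z\ge Z_*$, we deduce from \eqref{Z} that
\begin{equation}\label{ode}
Z''+bZ'\ge c_0\frac{Z^{\g_*}}R\qquad(t\ge0)
\end{equation}
for some $c_0>0$.

\subsubsection*{Part III: Blowup of $Z$.}

There is a time $t_1$ with $Z'(t_1)>0$. Otherwise \eqref{ode} would give
$Z''\ge c/R$, and hence $Z'\to+\infty$. Let $r=(1+\g_*)/2\in(1,\g_*)$, and set
\[
G=Z'-\zeta\frac{Z^r}R,
\]
where $\zeta>0$ is so small that $G(t_1)>0$ and
$2k\zeta Z_*^{r-\g_*}+r\zeta^2<c_0$. At any zero of $G$, \eqref{ode} yields
\[
G'\ge\frac{c_0Z^{\g_*}-2k\zeta Z^r-r\zeta^2Z^{2r-1}}R
\ge\frac{Z^{\g_*}}R\big(c_0-2k\zeta Z_*^{r-\g_*}-r\zeta^2\big)>0 .
\]
So $G$ cannot have a first zero after $t_1$, and $Z^{-r}Z'>\zeta/R$ on
$[t_1,\infty)$. Integration gives
\[
Z(t_1)^{1-r}\ge(r-1)\,\zeta\log\frac{1+t}{1+t_1}\qquad\text{for all }t\ge t_1,
\]
which is impossible. This contradiction proves Theorem~\ref{thm3}.
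\end{proof}

\begin{thebibliography}{99}

\bibitem{CLS} L.~Cai, N.-A.~Lai, W.-Z.~Su, \emph{Sharp lifespan estimate for the
compressible Euler system with critical time-dependent damping in $\R^2$},
arXiv:2402.11516.

\bibitem{CPSZ} T.~Crin-Barat, X.~Pan, L.-Y.~Shou, Q.~Zhu, \emph{Compressible Euler
equations with time-dependent damping in the critical regularity setting: global
well-posedness and strong relaxation limit}, Pure Appl. Anal. 8 (2026), 721--753.

\bibitem{CSZ} T.~Crin-Barat, L.-Y.~Shou, Q.~Zhu, \emph{Long-time dynamics of
partially dissipative hyperbolic systems with non-autonomous coefficients},
arXiv:2609.11329.

\bibitem{HWY} F.~Hou, I.~Witt, H.~Yin, \emph{Global existence and blowup of smooth
solutions of 3-D potential equations with time-dependent damping}, Pacific J.
Math. 292 (2018), 389--426; arXiv:1510.04613.

\bibitem{HY} F.~Hou, H.~Yin, \emph{On the global existence and blowup of smooth
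solutions to the multi-dimensional compressible Euler equations with
time-depending damping}, Nonlinearity 30 (2017), 2485--2517. Statements are
numbered as in arXiv:1606.08935.

\bibitem{IP} A.~D.~Ionescu, F.~Pusateri, \emph{Global solutions for the gravity
water waves system in 2d}, Invent. Math. 199 (2015), 653--804.

\bibitem{JM} S.~Ji, M.~Mei, \emph{Optimal decay rates of the compressible Euler
equations with time-dependent damping in $\R^n$: (I) under-damping case},
arXiv:2006.00401.

\bibitem{JZ} Z.~Jin, Y.~Zhou, \emph{Formation of finite-time singularities for
nonlinear elastodynamics with small initial disturbances}, arXiv:1904.01796.

\bibitem{KP} S.~Klainerman, G.~Ponce, \emph{Global, small amplitude solutions to
nonlinear evolution equations}, Comm. Pure Appl. Math. 36 (1983), 133--141.

\bibitem{KS} S.~Klainerman, T.~C.~Sideris, \emph{On almost global existence for
nonrelativistic wave equations in 3D}, Comm. Pure Appl. Math. 49 (1996), 307--321.

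\bibitem{LS} N.-A.~Lai, N.~M.~Schiavone, \emph{Lifespan estimates for the
compressible Euler equations with damping via Orlicz spaces techniques},
arXiv:2211.11377.

\bibitem{LZ} T.-T.~Li, Y.~Zhou, \emph{Breakdown of solutions to
$\Box u+u_t=|u|^{1+\alpha}$}, Discrete Contin. Dynam. Systems 1 (1995), 503--520.

\bibitem{Ma} A.~Majda, \emph{Compressible fluid flow and systems of conservation
laws in several space variables}, Springer, New York, 1984.

\bibitem{Ni} L.~Nirenberg, \emph{On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{Pan} X.~Pan, \emph{Global existence and asymptotic behavior of solutions
to the Euler equations with time-dependent damping}, arXiv:1609.06286.

\bibitem{Ra} M.~A.~Rammaha, \emph{Formation of singularities in compressible
fluids in two-space dimensions}, Proc. Amer. Math. Soc. 107 (1989), 705--714.

\bibitem{SK} Y.~Shizuta, S.~Kawashima, \emph{Systems of equations of
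hyperbolic-parabolic type with applications to the discrete Boltzmann equation},
Hokkaido Math. J. 14 (1985), 249--275.

\bibitem{Si85} T.~C.~Sideris, \emph{Formation of singularities in
three-dimensional compressible fluids}, Comm. Math. Phys. 101 (1985), 475--485.

\bibitem{Si97} T.~C.~Sideris, \emph{Delayed singularity formation in 2D
compressible flow}, Amer. J. Math. 119 (1997), 371--422.

\bibitem{STW} T.~C.~Sideris, B.~Thomases, D.~Wang, \emph{Long time behavior of
solutions to the 3D compressible Euler equations with damping}, Comm. Partial
Differential Equations 28 (2003), 795--816.

\bibitem{WY} W.~Wang, T.~Yang, \emph{The pointwise estimates of solutions for
Euler equations with damping in multi-dimensions}, J. Differential Equations 173
(2001), 410--450.

\bibitem{Wi} J.~Wirth, \emph{Solution representations for a wave equation with
weak dissipation}, Math. Methods Appl. Sci. 27 (2004), 101--124.

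\bibitem{YZ} B.~T.~Yordanov, Q.~S.~Zhang, \emph{Finite time blow up for critical
wave equations in high dimensions}, J. Funct. Anal. 231 (2006), 361--374.

\end{thebibliography}

\end{document}
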